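\documentclass[a4paper,11pt]{article}

\usepackage[authoryear]{natbib}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Sel}{Sel}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Rectilinear Zero-Skew Tree Problem is Strongly NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Zero-Skew Tree problem (ZST) asks for a shortest rooted tree whose leaves are given points and whose root-to-leaf paths all have the same length.
It is the basic model of clock routing in chip design.
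ZST is known to be NP-hard in general metrics, but its complexity in the rectilinear plane, where it arises, has remained open.
We show that it is strongly NP-complete there, and likewise under $L_\infty$.
Hardness persists when the root is prescribed or a fixed skew is allowed, and it carries over to minimum ultrametric trees of planar point sets.
The reduction is from Max-Cut.
\end{abstract}

\section{Introduction}

The Zero-Skew Tree problem (ZST) models the distribution of a clock signal on a chip.
The signal leaves a root and travels along a tree of wires to a set of \emph{sinks}.
Its delay is proportional to the length travelled, and all sinks must receive it at the same moment.
The goal is to use as little wire as possible.
Since wires run horizontally and vertically, the relevant metric is the rectilinear distance $L_1$.

The problem has been studied since the early 1990s, at first through top-down and matching-based heuristics \citep{JSK90,CKR93}.
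Once the topology of the tree is fixed, the Deferred-Merge Embedding algorithm finds an optimal rectilinear solution in linear time \citep{Eda91,BK92,CHHBK92}.
The difficulty thus lies in choosing the topology.
\citet{CY19} showed that this choice amounts to finding a hierarchical clustering with the smallest sum of cluster diameters, an objective for which heuristics are still being developed \citep{NSWW26}.
In phylogenetics, the same objective defines the Minimum Ultrametric Tree problem, which is NP-hard for arbitrary distance matrices \citep{FKW95} and for metrics \citep{WCT99}.

\citet{CKKRST99} proved that ZST is NP-hard in general metric spaces.
They also gave the first constant-factor approximations, with ratio $2e$ in general and $8/\ln 2$ in the rectilinear plane.
With the root left free, \citet{ZM02} obtained the ratios $4$ and $3$.

Several neighboring problems are NP-hard in the rectilinear plane.
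They include Steiner trees \citep{GJ77}, Steiner arborescences \citep{SS05}, and depth-restricted arborescences \citep{Mas15}.
So is the bounded-skew problem, in which path lengths may differ by a given amount, because a large bound turns it into the Steiner tree problem.
That argument says nothing about skew zero.
\citet{ZM02} noted that this case is unresolved, and the compendium of Steiner tree problems lists it as unknown \citep{HK15}.

\begin{question}[\citealp{ZM02}]\label{q:main}
Is ZST NP-hard in the rectilinear plane?
\end{question}

We show that it is. Table~\ref{tab:results} places this answer among the earlier results.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Space} & \textbf{Variant} & \textbf{Complexity} & \textbf{Ratio}\\
\hline
General metrics & zero skew & NP-hard & $4$\\
\hline
Rectilinear plane & zero skew, given topology & linear time & exact\\
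 & skew bound in the input & NP-hard & $9$\\
 & zero skew & strongly NP-complete (Section~\ref{sec:planar}) & $3$\\
\hline
\end{tabular}
\caption{Complexity of clock tree problems, with the approximation ratios of \citet{ZM02}.}
\label{tab:results}
\end{table}

\paragraph{Our contribution}
We prove that ZST on integer points of the plane is strongly NP-complete under $L_1$ and $L_\infty$.
In particular, it has no FPTAS unless $\mathrm{P}=\mathrm{NP}$.
The hardness extends to a prescribed root, to every fixed skew bound, and to minimum ultrametric trees.

The obstacle to a reduction is that a zero-skew tree pays at every scale, so local gadgets cannot be analyzed without also controlling the coarse structure of the tree.
We control it with long, dense rows of sinks whose heights form a Cantor-like set.
For such rows, Kraft's equality sharpens the covering and packing lower bounds of \citet{CKKRST99} and \citet{ZM02} into a bound that is exact and stable.
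Between the rows we place cycles of sinks with two perfect matchings, a device familiar from the planar covering reductions of \citet{FPT81}.
The cycles never come close to one another.
They interact only through the widths of the large clusters that contain them, so no crossing gadget is needed.

\section{Preliminaries}

An instance is a finite set $S\subset\R^2$ of at least two sinks, with distances given by a fixed norm.
A \emph{clock tree} for $S$ is a rooted tree whose nodes are placed in the plane and whose leaves are the sinks.
Each edge has a length, which is at least the distance between its ends; as usual, wires may make detours.
The \emph{skew} is the largest difference between the lengths of two root-to-leaf paths.
The decision version of ZST asks whether some clock tree of skew zero has total length at most a given budget.

A \emph{hierarchy} on $S$ is a rooted tree $T$ with leaf set $S$ in which every internal node has two children.
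We identify each node with the set of leaves below it.
Thus, if two nodes intersect, one contains the other.
Put
\[
\cost(T)=\diam(S)+\sum_{v\text{ internal}}\diam(v).
\]
The next lemma is known \citep{CHHBK92,CY19}. We include its short proof.

\begin{lemma}\label{lem:diam}
Under $L_\infty$, the minimum length of a zero-skew tree for $S$ is $\frac12\min_T\cost(T)$.
The minimum is attained with the root at the center of any given axis-parallel square of side $\diam(S)$ that contains $S$.
\end{lemma}

\begin{proof}
Take a zero-skew tree.
Removing nodes with one child and splitting nodes with many children by edges of length zero turns it into a hierarchy $T$, without increasing its length.
Let $\eta(v)$ be the common length of the paths from $v$ down to its leaves.
The edge from $u$ to a child $v$ has length $\eta(u)-\eta(v)$, so the total length is $\eta(\text{root})+\sum_{v\text{ internal}}\eta(v)$.
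As $2\eta(v)\ge\diam(v)$, this is at least $\frac12\cost(T)$.

Conversely, let $T$ be a hierarchy.
Going down from the root, enclose each node $v$ in an axis-parallel square of side $\diam(v)$ that lies inside the square of its parent.
This can be done in each coordinate separately.
Place $v$ at the center of its square.
A node $u$ and its child $v$ are then at distance at most $(\diam(u)-\diam(v))/2$, and we give their edge this length.
The resulting tree has skew zero and length $\frac12\cost(T)$.
\end{proof}

Fix a hierarchy $T$ and a number $r\ge0$, which we think of as time.
The \emph{$r$-clusters} are the maximal nodes of diameter at most $r$.
They partition $S$, and their number is $N(r)=1+|\{v:\diam(v)>r\}|$. Hence
\begin{equation}\label{eq:integral}
\int_0^g N(r)\,dr=g+\sum_{v\text{ internal}}\diam(v)\qquad\text{for }g\ge\diam(S).
\end{equation}
For $O\subseteq S$, let $N_O(r)$ be the number of $r$-clusters that meet $O$.
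A node is \emph{$O$-branching} if both its children meet $O$. Then
\begin{equation}\label{eq:branching}
N_O(r)=|O|-|\{v: v\text{ is $O$-branching and }\diam(v)\le r\}|.
\end{equation}

\section{Planar \texorpdfstring{$L_1$ and $L_\infty$}{L1 and L-infinity} distances}\label{sec:planar}

\begin{theorem}\label{thm:main}
For $p\in\{1,\infty\}$, ZST in the $L_p$ plane, with integer sinks and an integer budget, is strongly NP-complete.
\end{theorem}

All distances are $L_\infty$ distances until Section~\ref{sec:l1}.

\subsection{Source problem: Max-Cut}

An instance of \emph{Max-Cut} is a simple graph $G=(V,E)$ with $m$ edges and an integer $1\le\kappa\le m$.
It asks whether some cut has at least $\kappa$ edges, and it is NP-complete \citep{GJS76}.
Write $\operatorname{mc}(G)$ for the size of a largest cut.

We restate Max-Cut as the minimization of a union.
A \emph{port} is a triple $(v,e,s)$, where $e$ is an edge, $v$ is an end of $e$, and $s\in\{0,1\}$.
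There are $4m$ ports.
Order the two ends of every edge.
For each vertex $v$, each edge $e=(u,u')$, and $s\in\{0,1\}$, define
\[
\Pi_v^s=\{(v,f,s): f\text{ is an edge at }v\},\qquad
\Pi_e^s=\{(u,e,s),\,(u',e,1-s)\}.
\]
Note that $|\Pi_z^0|=|\Pi_z^1|$ for every $z\in V\cup E$.

\begin{lemma}\label{lem:ports}
For every $\sigma\colon V\cup E\to\{0,1\}$, the sets $\Pi_v^{\sigma(v)}$ with $v\in V$ are pairwise disjoint and have total size $2m$.
The same holds for the sets $\Pi_e^{\sigma(e)}$ with $e\in E$. Moreover,
\[
\min_\sigma\Bigl|\bigcup_{z\in V\cup E}\Pi_z^{\sigma(z)}\Bigr|=3m-\operatorname{mc}(G).
\]
\end{lemma}

\begin{proof}
The first two claims hold by definition.
Fix $\sigma$ on $V$, which selects $2m$ ports, and consider an edge $e=(u,u')$.
If $\sigma(u)\ne\sigma(u')$, the choice $\sigma(e)=\sigma(u)$ adds no new port.
If $\sigma(u)=\sigma(u')$, either choice adds exactly one.
\end{proof}

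\subsection{Hierarchies and forced rows}

Let $n$ be a power of two. A \emph{row} is a set of the form $\{0,1,\dots,n-1\}\times\{y\}$.
The next lemma says that repeated doubling is the cheapest way to cluster a row.
It also says that a nearly cheapest hierarchy must imitate doubling at all large scales, whatever other sinks are present.

\begin{lemma}\label{lem:row}
Let $T$ be a hierarchy on a set that contains a row $R$.
Let $k$ be an integer with $2\le2^k\le n$, and put
\[
g=\tfrac54\,2^k,\qquad \xi=\int_0^gN_R(r)\,dr-n\bigl(k+\tfrac14+2^{-k}\bigr).
\]
Then $\xi\ge0$.
Suppose further that $\xi\le\Delta$, where $\Delta\ge2$.
Then for each power of two $w$ with $5\Delta\le w\le2^k$ there is a family $\mathcal F_w$ of nodes of $T$ such that:
\begin{enumerate}[label=(\roman*)]
\item $|\mathcal F_w|=n/w$, and each point of $R$ lies in exactly one member of $\mathcal F_w$;
\item $|\diam(v)-w|<5\Delta$ for every $v\in\mathcal F_w$;
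\item the numbers $\xi_w=\sum_{v\in\mathcal F_w}(\diam(v)+1)-n$ are nonnegative, and $\sum_w\xi_w\le\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under the ancestor relation of $T$, the points of $R$ and the $R$-branching nodes of diameter at most $g$ form a forest $F$.
Every internal node of $F$ has two children.
Let $F$ have $c$ trees, and hence $n-c$ internal nodes.
Write $d(x)$ for the depth in $F$ of a point $x\in R$.
For an internal node $v$, put
\[
\lambda(v)=\diam(v)+1-|v\cap R|\ge0 .
\]
Kraft's equality gives $c=\sum_x2^{-d(x)}$, and double counting gives $\sum_v|v\cap R|=\sum_xd(x)$, where $v$ ranges over the internal nodes of $F$.
By \eqref{eq:branching},
\[
\int_0^gN_R(r)\,dr=gc+\sum_v\diam(v)
=\sum_{x\in R}\Bigl(d(x)-1+(g+1)2^{-d(x)}\Bigr)+\sum_v\lambda(v).
\]
Let $\theta=(g+1)/2^k\in[\frac54,\frac74]$ and $\psi(i)=i+\theta(2^{-i}-1)$. The last identity becomes
\[
\xi=\sum_{x\in R}\psi(d(x)-k)+\sum_v\lambda(v).
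\]
For integers $i\ge0$ we have $i\ge2(1-2^{-i})$, so $\psi(i)\ge(2-\theta)(1-2^{-i})$.
For integers $i\le0$ we have $-i\le2^{-i}-1$, so $\psi(i)\ge(\theta-1)(2^{-i}-1)$. Therefore
\begin{equation}\label{eq:stable}
\xi\ge\frac14\sum_{x\in R}\bigl|2^{k-d(x)}-1\bigr|+\sum_v\lambda(v)\ge0.
\end{equation}

Now assume $\xi\le\Delta$.
For $w=2^{k-q}$, let $\mathcal F_w$ consist of the nodes of depth $q$ in $F$.
A leaf of depth at most $q$ would contribute at least $(w-1)/4>\Delta$ to \eqref{eq:stable}.
So the members of $\mathcal F_w$ are internal nodes, and they partition $R$.
Kraft's equality for the subtree of $v\in\mathcal F_w$ reads $\sum_{x\in v\cap R}2^{k-d(x)}=w$.
With \eqref{eq:stable}, this yields
\[
\sum_{v\in\mathcal F_w}\bigl||v\cap R|-w\bigr|\le4\Delta .
\]
In particular, $n$ and $w|\mathcal F_w|$ differ by less than $w$.
Since $w$ divides $n$, they are equal, which proves~(i).
Claim~(ii) follows from the same bound, because $\diam(v)=|v\cap R|-1+\lambda(v)$ and $0\le\lambda(v)\le\Delta$.
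Finally, $\xi_w=\sum_{v\in\mathcal F_w}\lambda(v)$, and different values of $w$ use different depths.
Hence \eqref{eq:stable} gives~(iii).
\end{proof}

\subsection{Construction for \texorpdfstring{$p=\infty$}{p = infinity}}

\subsubsection{Scales and locations}

Let $t\ge2$ be the least integer with $2^{t-2}\ge\max\{|V|,m\}$. Define the powers of two
\[
M=8^{t+1},\qquad \delta=M^2,\qquad \Delta=M^3,\qquad W=M^5,\qquad n=4MW,\qquad Q=16\cdot4^tW,
\]
and the heights
\[
h_j=5\cdot4^jW\qquad(j\ge1).
\]
Since $n/Q=2^{t+1}$, the interval $(0,n)$ contains $2^t\ge4m$ odd multiples of $Q$.
Assign a different one, $X_\pi$, to each port $\pi$.

There are $2^{t-1}$ \emph{gadgets}, divided into two groups of $2^{t-2}$.
The first group has a gadget for each vertex, and the second has one for each edge.
Both are filled up with dummy gadgets $z$, for which $\Pi_z^0=\Pi_z^1=\emptyset$.

We describe gadget $z$ with its lowest points at height zero; see Figure~\ref{fig:gadget}.
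Put $y_0(a)=aW$ and $y_1(a)=(20-a)W$.
For $s\in\{0,1\}$, \emph{side $s$} of the gadget consists of:
\begin{itemize}
\item the row $\{0,\dots,n-1\}\times\{y_s(0)\}$;
\item an \emph{anchor} $\{(X_\pi,y_s(3)),\,(X_\pi+2W,y_s(3))\}$ for each $\pi\in\Pi_z^s$;
\item the points $P_i^s=(4iW,y_s(6))$ for $1\le i\le M-1$, except that $P_i^s$ is \emph{displaced} to the right by $\delta$ whenever $4iW=X_\pi$ for some $\pi\in\Pi_z^s$.
\end{itemize}
Displaced points have even index, since $8W$ divides $Q$.
The gadget also has two \emph{hinges},
\[
P_0^0=P_0^1=(0,10W),\qquad P_M^0=P_M^1=(n,10W).
\]
The two sequences $P_0^s,\dots,P_M^s$ form a cycle on $2M$ points, called the \emph{ring}.

The ring has two perfect matchings.
The matching of \emph{state $s$} consists of the pairs $\{P_{i-1}^s,P_i^s\}$ with $i$ even and the pairs $\{P_{i-1}^{1-s},P_i^{1-s}\}$ with $i$ odd.
It pairs each displaced point of side $s$ to the left, at distance $4W+\delta$, and each displaced point of side $1-s$ to the right, at distance $4W-\delta$.
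All its other pairs have length $4W$.
Because $|\Pi_z^0|=|\Pi_z^1|$, both matchings have total length $4MW$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.33cm,y=0.23cm,pt/.style={circle,fill,inner sep=1.4pt}]
\draw[line width=1.6pt] (0,0)--(32,0) (0,20)--(32,20);
\draw[dashed,gray] (8,0)--(8,20) (24,0)--(24,20);
\draw[dotted] (0,10)--(4,6)--(28,6)--(32,10)--(28,14)--(4,14)--cycle;
\draw[thick] (4,6)--(8.8,6) (12,6)--(16,6) (20,6)--(24,6) (28,6)--(32,10);
\draw[thick] (0,10)--(4,14) (8,14)--(12,14) (16,14)--(20,14) (24.8,14)--(28,14);
\draw[thick] (8,3)--(10,3) (24,17)--(26,17);
\foreach \x in {4,8.8,12,16,20,24,28} \node[pt] at (\x,6) {};
\foreach \x in {4,8,12,16,20,24.8,28} \node[pt] at (\x,14) {};
\foreach \x/\y in {0/10,32/10,8/3,10/3,24/17,26/17} \node[pt] at (\x,\y) {};
\foreach \y in {3,6,10,14,17,20} \node[left,font=\scriptsize] at (-0.8,\y) {$\y W$};
\node[left,font=\scriptsize] at (-0.8,0) {$0$};
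\node[below,font=\small] at (8,0) {$X_\pi$};
\node[below,font=\small] at (24,0) {$X_{\pi'}$};
\node[right,font=\small] at (32.3,0) {row};
\node[right,font=\small] at (32.3,20) {row};
\node[right,font=\small] at (32.3,10) {hinge};
\node[right,font=\small] at (10.3,3) {anchor};
\end{tikzpicture}
\caption{Sketch of a gadget $z$ in state $0$, with $\pi\in\Pi_z^0$ and $\pi'\in\Pi_z^1$. A matched pair crosses the line $x=X_\pi$, and none crosses $x=X_{\pi'}$.}
\label{fig:gadget}
\end{figure}

The gadgets are stacked by vertical translations.
A \emph{$0$-block} is a side of a gadget, and a \emph{$1$-block} is a whole gadget.
For $1\le j<t$, a \emph{$(j+1)$-block} consists of two $j$-blocks whose bottom rows are $3h_j$ apart.
The two groups of gadgets form the two $(t-1)$-blocks, and the set $S$ of sinks is the resulting $t$-block.
For $j\ge1$, a $j$-block has height $h_j$, and distinct $j$-blocks are at distance at least $2h_j$.
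All sinks are distinct integer points, and $\diam(S)=n$.

Let $\sigma$ assign a state to each gadget.
If $B$ is side $s$ of gadget $z$, its set of \emph{selected} ports is $\Sel_\sigma(B)=\Pi_z^s$ when $\sigma(z)=s$, and is empty otherwise.
For a larger block $B$, let $\Sel_\sigma(B)$ be the union of these sets over the sides in $B$.
Define
\[
\Phi(\sigma)=\sum_{j=0}^t\ \sum_{j\text{-blocks }B}|\Sel_\sigma(B)|.
\]
By Lemma~\ref{lem:ports}, each level $j<t$ contributes exactly $4m$, and
\begin{equation}\label{eq:phi}
\min_\sigma\Phi(\sigma)=(4t+3)m-\operatorname{mc}(G).
\end{equation}

\subsubsection{Separation properties}

Give the bottom row of $S$ the \emph{lifetime} $5n/4$.
Give every other row the lifetime $h_j$, where $j\ge1$ is the largest level at which it is the top or bottom row of a block.
Each lifetime has the form $\frac54 2^k$ with $2^k\le n$.

For $j\ge1$, each $j$-block contains exactly one row whose lifetime exceeds $h_j$.
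We call it the \emph{leader} of the block.
The leader of a $0$-block is its only row.
For every $0\le j\le t$, the lifetime $\frac542^k$ of the leader of a $j$-block satisfies
\begin{equation}\label{eq:leader}
2^k\ge16\cdot4^jW.
\end{equation}

Rows, anchors, rings, and single hinges are called \emph{objects}.
Each object $O$ is \emph{alive} during an interval $J(O)$ and has a \emph{baseline} $\beta(O)$:
\[
\begin{array}{l|l|l}
O & J(O) & \beta(O)\\ \hline
\text{row of lifetime }\frac542^k & [0,\frac542^k) & n(k+\frac14+2^{-k})\\
\text{anchor} & [0,3W) & 5W\\
\text{ring} & [0,6W) & 10MW\\
\text{hinge} & [6W,10W) & 4W
\end{array}
\]

\begin{lemma}\label{lem:separation}
No $r$-cluster meets two different objects that are alive at time $r$.
\end{lemma}

\begin{proof}
We check that two such objects are more than $r$ apart.
An anchor is at distance at least $3W$ from every other object.
A ring is at distance at least $6W$ from all rows and all other rings.
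A hinge is at distance at least $10W$ from all rows and all other hinges, and it is never alive together with a ring.

Suppose that two rows are alive at time $r$.
Then $r<h_t$; let $j\ge1$ be least with $r<h_j$.
Each of the two is the top or bottom row of a $j$-block.
So they are at least $h_j$ apart.
\end{proof}

Given a hierarchy $T$, define the \emph{excess} of an object by
\[
\ex(O)=\int_{J(O)}N_O(r)\,dr-\beta(O).
\]

\begin{lemma}\label{lem:objects}
Every object has nonnegative excess. In addition:
\begin{enumerate}[label=(\roman*)]
\item an anchor of excess less than $W$ lies in a node of diameter less than $3W$;
\item a ring of excess less than $W$ has a state in which each matched pair lies in a node of diameter less than $6W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rows are covered by Lemma~\ref{lem:row}, and a hinge has excess zero.
An anchor meets two $r$-clusters for $r<2W$ and at least one afterwards, so its integral is at least $5W$.
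If it lies in no node of diameter less than $3W$, the integral is $6W$.

Let $O$ be a ring.
Nonconsecutive points of $O$ are at least $8W-\delta>6W$ apart.
So a node of diameter less than $6W$ contains at most two points of $O$, and if it contains two, they are consecutive.
Since intersecting nodes are nested, the pairs that arise in this way form a matching $\mu$ of the cycle.
By \eqref{eq:branching},
\[
\int_0^{6W}N_O(r)\,dr\ge12MW-\sum_{\{P,P'\}\in\mu}\bigl(6W-\|P-P'\|_\infty\bigr).
\]
If $\mu$ is perfect, the right-hand side equals $10MW$.
Otherwise it is at least $12MW-(M-1)(2W+\delta)\ge10MW+W$.
\end{proof}

Let $\Lambda$ be the sum of all baselines, which is an integer, and put
\[
\ex(T)=\int_0^{5n/4}N(r)\,dr-\Lambda .
\]
By \eqref{eq:integral},
\begin{equation}\label{eq:cost}
\cost(T)=\Lambda-n/4+\ex(T).
\end{equation}
Let $U(r)$ be the number of $r$-clusters that meet no object alive at time $r$.
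Lemma~\ref{lem:separation} gives
\begin{equation}\label{eq:split}
\ex(T)=\sum_O\ex(O)+\int_0^{5n/4}U(r)\,dr,
\end{equation}
and every term on the right is nonnegative.

\subsubsection{Cost of the intended hierarchies}

\begin{lemma}\label{lem:upper}
For every assignment $\sigma$ of states, some hierarchy $T$ has $\ex(T)\le2\delta\,\Phi(\sigma)+\delta$.
\end{lemma}

\begin{proof}
For a power of two $w$, a \emph{$w$-interval} is an interval $[a,a+w)\subseteq[0,n)$ with $a$ divisible by $w$.
We start from singletons and merge sets at prescribed \emph{nominal times}.
Each merge creates one internal node of $T$.
\begin{enumerate}[label=(\alph*)]
\item For each row of lifetime $\frac542^k$, each power of two $2\le w\le2^k$, and each $w$-interval $I$, merge at time $w-1$ the two sets that hold the row's points in the two halves of $I$.
We call the result, together with anything later added to it by (b)--(d), the row's set for $I$.
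\item Merge the two points of each anchor at time $2W$.
At time $3W$, merge the anchor at $X_\pi$ with the set for $[X_\pi,X_\pi+2W)$ of the row on its side.
\item In each gadget $z$, merge the pairs of state $\sigma(z)$ at time $4W$.
Then merge each pair $\{P_{i-1}^s,P_i^s\}$ with the current set of the row of side $s$ whose interval contains $[4(i-1)W,4iW)$.
Do so at time $10W$ if the pair contains a hinge, and at time $6W$ otherwise.
\item For each $j\ge1$, each $j$-block, and each $4^{j+1}W$-interval $I$, merge at time $h_j$ the sets for $I$ of the block's top and bottom rows.
\end{enumerate}
At each time $r<5n/4$, every current set meets exactly one object that is alive.
For each object $O$, the number of current sets meeting $O$ integrates over $J(O)$ to $\beta(O)$.
This is immediate for anchors, rings, and hinges. For a row, the integral is
\[
\sum_{i=1}^k\frac n{2^i}(2^i-1)+\frac n{2^k}\cdot\frac54\,2^k=n\bigl(k+\tfrac14+2^{-k}\bigr).
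\]
Counting as in \eqref{eq:integral}, we find that the nominal times sum to $\Lambda-5n/4$. Hence
\[
\ex(T)=\sum_{v\text{ internal}}\bigl(\diam(v)-\text{nominal time of }v\bigr).
\]

A row's set for $[a,a+w)$ has all its abscissae in $[a,a+w]$, with one kind of exception.
It may contain displaced points at $a+w+\delta$ that are paired to the left, and then $a+w=X_\pi$ for a selected port $\pi$.
Consequently, the merges at times $3W$, $6W$, $10W$, and $h_j$ create sets of width at most $2W$, $4W+\delta$, $8W+\delta$, and $4^{j+1}W+\delta$, respectively.
Their heights equal their nominal times and exceed their widths, so they contribute zero.
The anchor pairs also contribute zero.
The pairs of a ring contribute zero in total, as the matching has length $4MW$.

It remains to consider the merges in (a).
Those with $w\le4W$ create sets of diameter exactly $w-1$.
Suppose $w\in\{8\cdot4^jW,16\cdot4^jW\}$ with $0\le j\le t$.
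Then the row is the leader of a $j$-block $B$, and the new set lies in $B$, apart from a possible hinge when $j=0$.
Its height is less than $w-1$.
So it contributes at most $1+\delta$ if $a+w=X_\pi$ for some $\pi\in\Sel_\sigma(B)$, and at most $1$ otherwise.
Finally, suppose $w>Q$.
Then $a+w$ is not an odd multiple of $Q$, and the height is at most $h_t<w-1$, so the merge contributes at most $1$.

Each block has two widths $w$, so the terms $\delta$ add up to at most $2\delta\,\Phi(\sigma)$.
Each of the $2^t\le M$ rows has fewer than $n/(4W)=M$ merges with $w\ge8W$.
So the terms $1$ add up to at most $M^2=\delta$.
\end{proof}

\subsubsection{Forced overlaps}

\begin{lemma}\label{lem:lower}
If a hierarchy $T$ has $\ex(T)\le\Delta$, then $\ex(T)\ge2\delta\,\Phi(\sigma)$ for some assignment $\sigma$ of states.
\end{lemma}

\begin{proof}
Every term of \eqref{eq:split} is at most $\Delta<W$.
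Let $\sigma$ consist of the states given by Lemma~\ref{lem:objects}(ii).
Fix a $j$-block $B$ with $0\le j\le t$, its leader $R$, and a width $w\in\{8\cdot4^jW,16\cdot4^jW\}$.
By \eqref{eq:leader}, Lemma~\ref{lem:row} provides a family $\mathcal F_w$ and a number $\xi_w$ for $R$.
We claim that
\begin{equation}\label{eq:claim}
\xi_w\ge\delta\,|\Sel_\sigma(B)|.
\end{equation}

Let $\pi\in\Sel_\sigma(B)$ and $X=X_\pi$.
Some side in $B$ contains a matched pair $C$ with abscissae $X-4W$ and $X+\delta$, and an anchor $A$ with abscissae $X$ and $X+2W$.
By Lemma~\ref{lem:objects}, each of $C$ and $A$ lies in a node of diameter less than $6W$.

\emph{Each of $C$ and $A$ lies in a member of $\mathcal F_w$.}
The function $U$ takes nonnegative integer values and has integral less than $W$.
So we can choose a time $r$ with $U(r)=0$, where $r\in[6W,7W)$ if $j=0$, and $r\in[h_j,h_j+W)$ if $j\ge1$.
The pair $C$ lies in a single $r$-cluster $K$, and $K$ meets an object alive at time $r$.

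This object is $R$.
Indeed, if $j=0$, only rows and hinges are alive.
The hinges are at distance at least $Q-4W$ from $C$, and the rows other than $R$ are at distance at least $14W$.
If $j\ge1$, then $r<2h_j$ forces $K\subseteq B$, and $R$ is the only object in $B$ that is still alive.

Thus $K$ intersects some $v\in\mathcal F_w$.
Since $\diam(v)>w-5\Delta>r\ge\diam(K)$, we get $C\subseteq K\subseteq v$.
The same argument applies to $A$.

\emph{These two members are different.}
Suppose that one node $v\in\mathcal F_w$ contains both $C$ and $A$.
Then $v$ has points with abscissae $X-4W$ and $X+2W$.
Recall that $w$ divides $Q$, and hence both $X$ and $n$.
Put $w'=w+5\Delta$ and consider the $n/w$ integers
\[
X+2W-iw'\quad\bigl(1\le i\le X/w\bigr),\qquad
X-4W+iw'\quad\bigl(1\le i\le(n-X)/w\bigr).
\]
Because $5\Delta\,n/w\le5\Delta M<W$, they lie between $W$ and $n-3W$, so they are abscissae of points of $R$.
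Any two of them differ by at least $w'$, since $2w'-6W\ge w'$.
Each of them also differs by at least $w'$ from the abscissa of some point of $v$.
All members of $\mathcal F_w$ have diameter less than $w'$.
So these $n/w$ points of $R$ lie in $n/w$ distinct members other than $v$.
This contradicts $|\mathcal F_w|=n/w$.

\emph{Counting the overlaps.}
For $v\in\mathcal F_w$, let $I_v$ be the smallest interval containing the abscissae of $v$.
It contains at most $\diam(v)+1$ integers, and together these intervals cover $\{0,\dots,n-1\}$.
We have just shown that, for each $\pi\in\Sel_\sigma(B)$, the integers in $[X_\pi,X_\pi+\delta]$ are covered at least twice.
These ranges are pairwise disjoint and lie in $[0,n-1]$. Hence
\[
\sum_{v\in\mathcal F_w}(\diam(v)+1)\ge n+\delta\,|\Sel_\sigma(B)|,
\]
which is \eqref{eq:claim}.

Different blocks with the same leader have different levels, and therefore different widths.
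Sum \eqref{eq:claim} over all blocks and both widths of each.
Lemma~\ref{lem:row}(iii) and \eqref{eq:split} then give
\[
2\delta\,\Phi(\sigma)\le\sum_{\text{rows }R}\ex(R)\le\ex(T).\qedhere
\]
\end{proof}

\subsubsection{Correctness for \texorpdfstring{$p=\infty$}{p = infinity}}

Define
\[
\Gamma=2\delta\bigl((4t+3)m-\kappa\bigr)+\delta,\qquad L=\Lambda-n/4+\Gamma .
\]
Since $m\le2^{t-2}$, we have $\Gamma\le(8t+7)2^{t-2}\delta\le M\delta=\Delta$.
By \eqref{eq:cost}, a hierarchy has cost at most $L$ exactly when its excess is at most $\Gamma$.

If $\operatorname{mc}(G)\ge\kappa$, then \eqref{eq:phi} and Lemma~\ref{lem:upper} give a hierarchy of excess at most $\Gamma$.
Conversely, suppose that such a hierarchy exists.
Lemma~\ref{lem:lower} and \eqref{eq:phi} give
\[
2\delta\bigl((4t+3)m-\operatorname{mc}(G)\bigr)\le\Gamma .
\]
This says $\operatorname{mc}(G)\ge\kappa-\frac12$, and so $\operatorname{mc}(G)\ge\kappa$.

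The reduction outputs the doubled set $2S$ and the budget $L$.
By Lemma~\ref{lem:diam}, the shortest zero-skew tree for $2S$ has length $\min_T\cost(T)$, where $T$ ranges over the hierarchies on $S$.
The two instances are therefore equivalent.

We have $M=O((|V|+m)^3)$ and $n=4M^6$.
There are $O(2^tn)$ sinks, and their coordinates are $O(n)$.
The integer $L$ is given by an explicit formula and also has polynomial magnitude.
So the problem is strongly NP-hard.
It belongs to NP by Lemma~\ref{lem:diam}, with a hierarchy as the certificate.

\subsection{The rectilinear case \texorpdfstring{$p=1$}{p = 1}}\label{sec:l1}

The standard change of coordinates $\Psi(x,y)=(x+y,x-y)$ is a linear bijection with
\[
\|\Psi(x,y)\|_1=2\,\|(x,y)\|_\infty .
\]
Thus zero-skew trees for $S$ under $L_\infty$ correspond to zero-skew trees of twice the length for $\Psi(S)$ under $L_1$.
The integer set $\Psi(S)$ with budget $L$ is therefore a yes-instance exactly when $\operatorname{mc}(G)\ge\kappa$.
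Since $\Psi$ doubles diameters as well, the formula of Lemma~\ref{lem:diam} also holds under $L_1$, which gives membership in NP.
This completes the proof of Theorem~\ref{thm:main}.

\paragraph{Additional consequences.}
The following hold under both $L_1$ and $L_\infty$.

\emph{Approximation.}
The optimum of each constructed instance is an integer of polynomial magnitude.
An FPTAS would compute it exactly, so none exists unless $\mathrm P=\mathrm{NP}$.

\emph{Prescribed root.}
The set $S$ lies in $[0,n]^2$ when its bottom row has height zero.
By Lemma~\ref{lem:diam}, requiring the root to be at the image of $(n/2,n/2)$ does not change the optimum.
So ZST remains strongly NP-hard when the root is part of the input.

\emph{Fixed skew.}
Fix an integer $b\ge0$, and multiply the coordinates and the budget by $\rho=b|S|+1$.
In a no-instance, every zero-skew tree now has length at least $\rho(L+1)$.
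A tree of skew at most $b$ can be given skew zero by lengthening each leaf edge by at most $b$.
Its length is therefore at least $\rho(L+1)-b|S|>\rho L$.
So the bounded-skew problem on integer sinks is strongly NP-hard for every fixed $b$.

\emph{Ultrametric trees.}
An ultrametric tree for $S$ is an abstract rooted tree with nonnegative edge lengths and leaf set $S$.
All leaves are equally far from the root, and the path between two leaves is at least as long as their distance.
Every zero-skew tree has these properties, and the lower bound in Lemma~\ref{lem:diam} uses no others.
The two problems thus have the same optimum.
Hence Minimum Ultrametric Tree is strongly NP-complete for integer points in the plane.

\emph{Higher dimensions.}
Projection onto two coordinates does not increase distances.
So ZST is strongly NP-hard in every dimension $d\ge2$.

\begin{remark}
Two dimensions are needed.
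On a line, any forest of hierarchies can be replaced by one with the same leaves and the same number of trees, in which every node is a set of consecutive points and the sum of diameters is no larger.
To see this, use induction on the number of internal nodes, and treat each component of the union of the trees' convex hulls separately.
If a component has $q\ge1$ trees that are not singletons, delete their roots and apply the induction hypothesis.
This leaves at least $2q$ trees, and we join $q$ disjoint pairs of adjacent ones.
The new diameters sum to at most the length of the component, which is at most the sum of the deleted diameters.
Dynamic programming over intervals therefore solves ZST on a line with $O(|S|^3)$ arithmetic operations.
\end{remark}

\section{Conclusion}

Finding a shortest zero-skew tree is strongly NP-hard in the rectilinear plane, and the decision problem is strongly NP-complete.
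This answers Question~\ref{q:main}.
Since a given topology can be embedded optimally in linear time, the hardness comes entirely from the choice of topology.

Our proof does not cover the Euclidean plane.
It uses the fact that, under $L_\infty$, two aligned horizontal segments of length at most $g$ and at vertical distance $g$ have joint diameter exactly $g$.
This fails for $1<p<\infty$, and it would be interesting to know whether ZST is NP-hard for those norms.
Another natural question is whether the hardness extends to rectilinear clock trees under the Elmore delay model.

\end{document}
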